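\documentclass[a4paper,oneside,english]{article}
\usepackage[T1]{fontenc}
\usepackage{babel,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ov}{\overline{v}}
\newcommand{\uv}{\underline{v}}

\begin{document}

\title{Uniform sampling in a structured branching population: range and accuracy of the spine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marguet proved that, in a structured branching population with $n$ founders, the ancestral trait of an individual sampled at a fixed time $t$ converges in law to the trait along the spine as $n\to\infty$. We study the total variation distance between the entire sampled lineage and the spine as a function of both $n$ and $t$. With no spectral assumption, it tends to zero uniformly in $t$ when the normalized population sizes are uniformly integrable. Under a Perron--Frobenius assumption, the convergence is uniform in $t$ if and only if the process is supercritical and satisfies the $L\log L$ condition, or is critical with an offspring law in the domain of attraction of the Gaussian law. When the offspring tails are comparable across traits, we determine the distance up to constant factors as the mean of a self-normalized Poisson sum. The only exception is a class of critical laws with very heavy tails, for which we show that this formula can fail. With three moments, the worst error over time has order $1/n$, $1/\sqrt n$ or $1$ in the supercritical, critical or subcritical case.
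\end{abstract}

\paragraph*{A.M.S classification:} 60J80, 60J85, 60F99, 92D25.

\section{Introduction}

The ancestors of a randomly chosen individual are not typical of their time, because prolific individuals are more likely to be found among them. The standard description of this bias is the spine of the size-biased tree \cite{LPP}. It governs typical lineages in supercritical multitype processes \cite{GB} and in Markov processes indexed by Galton--Watson trees \cite{BDMT}. For a population structured by a general trait, Marguet \cite{M} identified the trait along the spine as a time-inhomogeneous Markov process, called the auxiliary process. She proved \cite[Theorem 4.1]{M} that it is the limit in law of the sampled ancestral trait when the sampling time $t$ is fixed and the number $n$ of founders tends to infinity. A law of large numbers for the last portion of the lineages is given in \cite{M2}. Large population limits with interactions are studied in \cite{B,CHMT,Ku}, with a rate of convergence in \cite{Ku}. For finite populations, exact formulas are known for one type \cite{CJ,II,HJP} and for finitely many types \cite{AHP}.

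In this article, we determine for which pairs $(n,t)$ the spine approximates the sampled lineage, and how well. We use the model of \cite{M}. Independently of the others,
\begin{itemize}
\item each individual carries a trait, which evolves as a Markov process on a space $\X$,
\item an individual with trait $x$ dies at rate $B(x)$,
\item it then leaves $k$ children with probability $p_k(x)$, and their traits have joint law $P^{(k)}(x,\cdot)$.
\end{itemize}
The \emph{lineage} of an individual consists of its ancestral trait, together with the times and sizes of the divisions of its ancestors. Let $\Delta(n,t)$ be the total variation distance between the law of the sampled lineage and that of the spine. Upper bounds on $\Delta$ apply in particular to the ancestral trait. For lower bounds the divisions have to be recorded, since the trait may be constant.

Our first result, Theorem \ref{th:general}, only requires the population size $N_t$ of one family to have a finite mean. With $W_t=N_t/\E[N_t]$, it gives
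\[
\Delta(n,t)\leq \E\left[W_t\left(1\wedge W_t/n\right)\right].
\]
For the three cell division models of \cite{M}, this yields the optimal rate $1/n$, uniformly in time.

The main results concern processes whose mean semigroup has a Perron--Frobenius behavior, with growth rate $\rho$. Let $(\bar p_k)$ be the offspring law at equilibrium. In Theorem \ref{th:criterion}, we prove that $\sup_{t}\Delta(n,t)\to0$ if and only if
\[
\Big(\rho>0\text{ and }\sum_k\bar p_k\,k\log k<\infty\Big)\quad\text{or}\quad\Big(\rho=0\text{ and }\sum_{k\leq w}k^2\bar p_k\text{ varies slowly in }w\Big).
\]
The second case is not a large population effect. For $t$ large, a single family survives and its size is far from being size-biased, but the whole sampled lineage is still indistinguishable from the spine. In Theorem \ref{th:sharp}, we prove that, up to constant factors,
\begin{equation}\label{eq:intro}
\Delta(n,t)\asymp\E\left[\frac{\big(\sum_i k_i^2e^{-2\rho s_i}\big)^{1/2}}{n+\sum_i k_ie^{-\rho s_i}}\right],\qquad n\geq1,\ t\geq t_0,
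\end{equation}
where the $s_i$ form a Poisson process on $[0,t]$ and the $k_i+1$ are independent with the size-biased offspring law. For $\rho=0$, the upper bound in \eqref{eq:intro} requires a condition on the tail, and we show that some such condition is necessary. To our knowledge, both theorems are new even for one type.

The proofs start from the representation of the sampled lineage as a mixture of penalized spines, which we borrow from \cite{CJ,II}. For the upper bounds, we control the fluctuations of the penalization on dyadic time intervals. For the lower bounds, we exchange pieces of the spine in a way that is monotone in the components of the mixture, so that they cannot compensate each other.

\paragraph*{Outline.} Section \ref{sec:def} defines the process and its spine. Section \ref{sec:fixed} gives the law of the sampled lineage and the general bounds. The main theorems are stated and proved in Section \ref{sec:main}. Section \ref{sec:ex} contains the cell division models and the counterexample. Three technical lemmas are proved in the appendix.

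\paragraph*{Notation.} We write $\|\mu-\mu'\|_{TV}=\sup_A|\mu(A)-\mu'(A)|$, and $\mu(f)$ or $\mu[f]$ for an integral. The supremum norm is $\|\cdot\|$, and $|\cdot|_1$, $|\cdot|_2$ are the usual norms of a finite sequence. The letters $c,C$ denote positive constants which may change from line to line. They depend on the model, but not on $n$, $t$ or the initial distribution. We write $y\asymp y'$ for $cy\leq y'\leq Cy$.

\section{Definition of the process and of its lineages}\label{sec:def}

\paragraph*{The population.} The space $\X$ is a Borel subset of a Polish space, and the trait moves as a conservative c\`adl\`ag strong Markov process. As in \cite{M}, we take $p_1\equiv0$, and time may be one of the coordinates of the trait. Let $V_t$ be the set of individuals alive at time $t$ and $N_t=\#V_t$. Under $\PP_\nu$ there is a single founder, whose trait has law $\nu$. We write $x$ in place of $\delta_x$, and we set $m(\nu,t)=\E_\nu[N_t]$. The following assumption is in force throughout.

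\begin{assumption}\label{A}
For the initial distribution $\nu$ and for every Dirac mass, there are almost surely finitely many divisions in finite time, and $0<m(\cdot,t)<\infty$ for all $t\geq0$.
\end{assumption}

For $f$ bounded, respectively $0\leq f\leq1$, let
\[
R_tf(x)=\E_x\Big[\sum_{u\in V_t}f(X^u_t)\Big],\qquad U_tf(x)=1-\E_x\Big[\prod_{u\in V_t}\big(1-f(X_t^u)\big)\Big].
\]
Both are monotone semigroups, and $U_tf-U_tf'\leq R_t(f-f')$ for $f\geq f'$. For a constant $\theta\in[0,1]$, we set $v_t^\theta=U_t\theta$.

\paragraph*{The spine.} The lineage of $u\in V_t$ is $\xi^u=((X_s^u)_{s\leq t},(s_i,k_i)_i)$. Here $X^u_s$ is the trait of the ancestor of $u$ at time $s$, the $s_i$ are the division times of its ancestors, and $k_i\geq1$ is the number of \emph{sisters} of the ancestor born at time $s_i$. We define a probability measure on trees with a distinguished individual by
\[
\widehat\E_{\nu,t}[F]=\frac1{m(\nu,t)}\E_\nu\Big[\sum_{u\in V_t}F(\text{tree},u)\Big].
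\]
The law $\Q_{\nu,t}$ of $\xi=\xi^u$ under this measure is the law of the spine. Under the assumptions of \cite[Theorem 3.1]{M}, its trait component is the auxiliary process started from $m(x,t)\nu(dx)/m(\nu,t)$, which is the limit in \cite[Theorem 4.1]{M}.

We use the classical spinal decomposition in the following form. Given the spine up to a time $s$, deterministic or equal to some $s_i$, its continuation has law $\Q_{X_s,t-s}$. Given the whole of $\xi$, the groups of sisters born at different times are independent, the law of the traits in the $i$th group depends only on $(X_{s_i-},k_i,X_{s_i})$, and the sisters found independent copies of the process. This follows by applying the branching property along a fixed label $u$ and summing over $u$. Hence, for $0\leq f\leq 1$,
\begin{equation}\label{eq:L}
\begin{gathered}
L^f(\xi):=\widehat\E_{\nu,t}\Big[\prod_{u'\in V_t,\,u'\neq u}\big(1-f(X^{u'}_t)\big)\Big|\xi\Big]=\prod_i\chi_i,\\
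(1-\sup U_{t-s_i}f)^{k_i}\leq\chi_i\leq(1-\inf U_{t-s_i}f)^{k_i},
\end{gathered}
\end{equation}
where $\chi_i$ is a function of $(t-s_i,X_{s_i-},k_i,X_{s_i})$. Similarly, with $W_t=N_t/m(\nu,t)$,
\begin{equation}\label{eq:Wbar}
\overline W(\xi):=\widehat\E_{\nu,t}[W_t|\xi]\leq\frac{1+\sum_ik_i\|m(\cdot,t-s_i)\|}{m(\nu,t)}.
\end{equation}

\paragraph*{The sampling.} We start from $n$ founders with independent traits of law $\nu$. Conditionally on survival at time $t$, we choose a living individual uniformly. We denote by $\mu_{n,t}$ the law of its lineage, and we set
\[
\Delta(n,t)=\|\mu_{n,t}-\Q_{\nu,t}\|_{TV}.
\]
We often write $\Q$ for $\Q_{\nu,t}$ and $\Delta$ for $\Delta(n,t)$.

\section{The lineage of a sampled individual at a fixed time}\label{sec:fixed}

Following Igelbrink and Ischebeck \cite{II}, we give independent uniform marks on $[0,1]$ to the living individuals and sample the one with the smallest mark. The probability that some mark is at most $\theta$ equals $G(\theta)=1-(1-\nu(v_t^\theta))^n$. Conditionally on survival, the smallest mark $\Theta$ therefore satisfies
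\begin{equation}\label{eq:Theta}
\PP(\Theta>\theta)=1-\frac{G(\theta)}{G(1)}\leq e^{-n\nu(v_t^\theta)}.
\end{equation}
The next formula is the structured version of the one of Cheek and Johnston \cite{CJ}.

\begin{prop}\label{prop:mixture}
The law $\mu_{n,t}$ has density
\[
D(\xi)=\int_0^1L^\theta(\xi)\varpi(\theta)d\theta,\qquad\varpi(\theta)=\frac{n\,m(\nu,t)}{G(1)}\big(1-\nu(v^\theta_t)\big)^{n-1},
\]
with respect to $\Q$. Given $\Theta=\theta$, the sampled lineage has law $\Q^\theta=L^\theta\Q/\Q[L^\theta]$.
\end{prop}

\begin{proof}
An individual with mark $\theta$ is sampled when all the other marks exceed $\theta$. We sum over the $n$ families and over the individuals of each. For $F\geq0$, the mean of $F(\text{sampled lineage},\Theta)$ is then
\[
\frac n{G(1)}\int_0^1\big(1-\nu(v_t^\theta)\big)^{n-1}\E_\nu\Big[\sum_{u\in V_t}F(\xi^u,\theta)(1-\theta)^{N_t-1}\Big]d\theta=\int_0^1\Q\big[F(\cdot,\theta)L^\theta\big]\varpi(\theta)d\theta.\qedhere
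\]
\end{proof}

Choosing a family in proportion to its size is a form of importance resampling, whose bias is known to be of order $1/n$ for square integrable weights \cite{APSS,DJKW}. The following bounds are in that spirit.

\begin{thm}\label{th:general}
For all $n\geq1$ and $t\geq0$,
\[
\frac1n\Q\big[(1-\overline W)_+\big]\leq\Delta(n,t)\leq\E_\nu\Big[W_t\Big(1\wedge\frac{(W_t-1)_+}n\Big)\Big]\leq\Q\Big[1\wedge\frac{\overline W}n\Big].
\]
In particular, $\Delta(n,t)\to0$ as $n\to\infty$ for every $t$. The convergence is uniform on any set of times on which $(W_t)$ is uniformly integrable.
\end{thm}

\begin{proof}
Let $N'$ be independent of the distinguished tree and distributed as the total size of $n-1$ families. As $G(1)\leq1$, Jensen's inequality gives
\[
D(\xi)=\frac{n\,m(\nu,t)}{G(1)}\widehat\E_{\nu,t}\Big[\frac1{N_t+N'}\Big|\xi\Big]\geq\widehat\E_{\nu,t}\Big[\frac n{n-1+W_t}\Big|\xi\Big]\geq\frac n{n-1+\overline W}.
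\]
The first two bounds follow from $\Delta=\Q[(D-1)_+]=\Q[(1-D)_+]$. The third is again Jensen's inequality.
\end{proof}

\section{Ancestral lineage of a uniform sampling at an arbitrary time}\label{sec:main}

\subsection{Assumptions and main results}

For $x\in\X$ and $a>0$, we define a measure $\Pi_x$ on the positive integers and a number $\kappa^*(a)$ by
\[
\Pi_x(\{k\})=B(x)(k+1)p_{k+1}(x),\qquad\kappa^*(a)=\sup_{x\in\X}\Pi_x(1\wedge ak).
\]
In such expressions, $k$ is the variable of integration.

\begin{assumption}\label{B}
We assume the following.
\begin{enumerate}
\item The rate $B$ is bounded, and $\kappa^*(a)\to0$ as $a\to0$.
\item There exist $\rho\in\mathbb R$, a probability measure $\gamma$ and a function $h$ with $0<\inf h\leq\sup h<\infty$ such that
\[
\sup_{\|f\|\leq1}\big\|e^{-\rho t}R_tf-\gamma(f)h\big\|\xrightarrow[t\to\infty]{}0.
\]
\item The measure $\Pi=\int\Pi_x\gamma(dx)$ is not zero.
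\end{enumerate}
\end{assumption}

The first point asks for uniform integrability of the offspring numbers, but for no moment beyond the first. The second is the Perron--Frobenius condition of the Asmussen--Hering class \cite{AH,HKMPR}. The third says that branching occurs at equilibrium. We set
\[
\bar p_k=\frac{\gamma(Bp_k)}{\gamma(B)},\qquad\kappa(a)=\Pi(1\wedge ak),\qquad\ell(w)=\Pi(k\wedge w)=w\kappa(1/w).
\]
The functions $\kappa$, $\kappa^*$ and $\ell$ are non-decreasing, and they become non-increasing when divided by their argument. Moreover, $c(1\wedge a)\leq\kappa(a)\leq\kappa^*(a)\leq C$.

\begin{thm}\label{th:criterion}
Under Assumption \ref{B}, for any initial distribution $\nu$, we have
\[
\lim_{n\to\infty}\sup_{t\geq0}\Delta(n,t)=0
\]
if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\rho>0$ and $\sum_{k\geq2}\bar p_k\,k\log k<\infty$,
\item[(b)] $\rho=0$ and $w\mapsto\sum_{k\leq w}k^2\bar p_k$ varies slowly at infinity, that is, $(\bar p_k)$ is in the domain of attraction of the Gaussian law.
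\end{itemize}
In case (b), we also have $\sup_{n\geq1}\Delta(n,t)\to0$ as $t\to\infty$.
\end{thm}

To express the rate in terms of $\Pi$ alone, we ask that no trait have a much heavier offspring tail than the equilibrium one.

\begin{assumption}\label{C}
We have $\kappa^*(a)\leq C\kappa(a)$ for all $a>0$.
\end{assumption}

Under Assumption \ref{B}, this is automatic if $\sup_x\sum_kk^2p_k(x)<\infty$, if $p_k(x)$ does not depend on $x$, or if $\X$ is finite and the process is irreducible.

Let $\lambda$ be the measure $ds\otimes\Pi$ on $[0,t]\times\mathbb N^*$. We denote by $S(n,t)$ the right-hand side of \eqref{eq:intro}, where $(s_i,k_i)_i$ is a Poisson point process with intensity $\lambda$. Ratios of this kind for i.i.d.\ variables are studied in \cite{MO}.

\begin{thm}\label{th:sharp}
Under Assumptions \ref{B} and \ref{C}, there exist $t_0,c,C>0$ such that for all $\nu$, all $n\geq1$ and all $t\geq t_0$,
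\[
\Delta(n,t)\geq c\,S(n,t).
\]
The reverse bound $\Delta(n,t)\leq C\,S(n,t)$ holds if $\rho\neq0$. It also holds if $\rho=0$ and
\begin{equation}\label{eq:reg}
\sup_{w\geq1}\frac{\ell(w)}w\int_1^w\frac{du}{\ell(u)}<\infty.
\end{equation}
\end{thm}

By Karamata's theorem, \eqref{eq:reg} holds when $\ell$ varies regularly with index in $[0,1)$. It thus covers the domains of attraction of all stable laws with index in $(1,2]$. We show in Section \ref{sec:counter} that it cannot be removed.

\begin{cor}\label{cor:rates}
Under Assumptions \ref{B} and \ref{C}, the following estimates hold for $n\geq1$ and $t\geq t_0$.
\begin{enumerate}
\item If $\sum_kk^3\bar p_k<\infty$, then
\[
\Delta(n,t)\asymp\begin{cases}1/n&\text{if }\rho>0,\\ \sqrt t/(n+t)&\text{if }\rho=0,\\ 1\wedge(e^{|\rho|t}/n)&\text{if }\rho<0.\end{cases}
\]
\item If $\rho=0$ and $\sum_{j\geq k}\bar p_j\asymp k^{-\alpha}$ with $2<\alpha<3$, then $\Delta(n,t)\asymp t^{1/(\alpha-1)}/(n+t)$.
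\item If $\rho>0$, then $\sup_{s\geq0}\Delta(n,s)\asymp1\wedge\sum_k\bar p_k\,k\log(1+k/n)$.
\end{enumerate}
\end{cor}

The proofs occupy the rest of this section, where Assumption \ref{B} is always in force. We first collect three lemmas, then prove the upper and the lower bounds, and conclude in Section \ref{sec:conclusion}.

\subsection{Preliminary estimates}

We use two elementary inequalities. For a number $y\geq0$ and a random variable $Y\geq0$,
\begin{gather}
1\wedge y\leq\int_0^1\Big(1\wedge\frac{y^2}{u^2}\Big)du\leq2(1\wedge y),\label{eq:layer}\\
\E[1\wedge Y]\geq\frac{\E[Y]^2}{\E[Y]+\E[Y^2]}.\label{eq:CS}
\end{gather}

Assumption \ref{B}(2) implies that $R_th=e^{\rho t}h$, $\gamma R_t=e^{\rho t}\gamma$ and $\gamma(h)=1$. Hence $m(x,t)\asymp e^{\rho t}$. The operators $e^{-\rho t}R_t-h\otimes\gamma$ form a semigroup, so their norms are at most $Ce^{-ct}$. We measure the distance of the initial condition from equilibrium by
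\[
\lambda'(ds,dk)=ds\int_\X\big|e^{-\rho s}\nu R_s-\nu(h)\gamma\big|(dx)\,\Pi_x(dk).
\]
This measure vanishes for $\nu=\gamma$, and for $f\geq0$,
\begin{equation}\label{eq:transient}
\lambda'(f)\leq C\sup_{s\leq t,\,x\in\X}\Pi_x(f(s,\cdot)).
\end{equation}
For a lineage, we write $\Sigma f=\sum_if(s_i,k_i)$.

\begin{lemma}\label{lem:spine}
Let $f:[0,t]\times\mathbb N^*\to[0,1]$ be measurable and let $s\leq t$.
\begin{enumerate}
\item We have $c\lambda(f)-C\lambda'(f)\leq\Q[\Sigma f]\leq C\lambda(f)+C\lambda'(f)$.
\item We have $\Q[(\Sigma f)^2]\leq C(1+\lambda(f))\Q[\Sigma f]$ and $\Q[1\wedge\Sigma f]\geq c\,\Q[\Sigma f]/(1+\lambda(f))$.
\item For $x,y\in\X$, the laws of $X_s$ under $\Q_{x,t}$ and $\Q_{y,t}$ are within $Ce^{-cs}$ in total variation.
\item The spine has no division in $[0,s]$ with probability at least $ce^{-Cs}$.
\end{enumerate}
\end{lemma}
\begin{proof}See Section \ref{app:spine} in the appendix.\end{proof}

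By points (1)--(3) and \eqref{eq:transient}, we can fix $T\geq1$ with the following properties, for all $x,y\in\X$ and $t\geq T$:
\begin{itemize}
\item[(T1)] the laws of $X_T$ under $\Q_{x,t}$ and $\Q_{y,t}$ are within $1/4$ in total variation,
\item[(T2)] under $\Q_{x,t}$, there is a division in $[0,T]$ with probability at least $c$,
\item[(T3)] if Assumption \ref{C} holds, $\Q_{x,t}[1\wedge a\sum_{s_i\leq T}k_i]\geq c\kappa(a)$ for all $a>0$.
\end{itemize}

Next, let $\ov_r^\theta$ and $\uv_r^\theta$ be the supremum and the infimum of $v_r^\theta$ over $\X$. Let $q_r=\ov^1_r$ be the largest survival probability at time $r$. Since $U_sf\leq R_sf$, and since the founder may not divide,
\begin{equation}\label{eq:trivial}
\ov^\theta_{r+s}\leq Ce^{\rho s}\ov_r^\theta,\qquad\uv_{r+s}^\theta\geq e^{-\|B\|s}\uv_r^\theta.
\end{equation}

\begin{lemma}\label{lem:v}
The following holds, with constants independent of $\theta$.
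\begin{enumerate}
\item There is $c_0\in(0,1)$ such that, if $t\geq1$ and $\int_0^t\kappa(\theta e^{\rho r})dr\leq c_0$, then $\theta<1$ and $\uv_r^\theta\geq c\theta e^{\rho r}$ for all $r\leq t$.
\item For all $r\geq0$, $\ov_r^\theta\leq C\uv_r^\theta$.
\item If $\rho>0$, then $\uv_{r+s}^\theta\geq c\uv_r^\theta$ for all $r,s\geq0$. If $\rho=0$, then for every $T'>0$ this holds for $s\leq T'$ and $r\geq r(T')$, with $c$ independent of $T'$.
\item If $\rho\leq0$, then $q_r\to0$. If $\rho=0$ and \eqref{eq:reg} holds, then for all $r\geq0$,
\[
(1+r)\kappa(q_r)\leq C,\qquad(1+r)\|v_r^1-v^1_{r+1}\|\leq Cq_{r/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}See Section \ref{app:v} in the appendix.\end{proof}

For $t\geq1$, let $b=b(n,t)$ be the smallest real number $b\geq n$ such that $\int_0^t\kappa(e^{-\rho s}/b)ds\leq c_0$. We set
\[
g(s,k)=1\wedge\frac{ke^{-\rho s}}b,\qquad\Lambda(u)=\lambda\Big(1\wedge\frac{g^2}{u^2}\Big),\qquad\Phi=\int_0^1(1\wedge\Lambda(u))du.
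\]
Thus $\lambda(g)\leq c_0$, with equality unless $b=n$. Also $\Lambda(1)\leq\Phi$, because $\Lambda$ is non-increasing and $\Lambda(1)\leq c_0$. Finally, let
\[
\phi(y)=y^2\wedge y=(1\wedge y)^2+(y-1)_+,\qquad I(n,t)=\int_0^t\kappa(e^{-\rho s}/n)ds.
\]

\begin{lemma}\label{lem:poisson}
Let $t\geq1$. Then $S(n,t)\asymp\Phi$, and $\lambda(\phi(g/\varepsilon))\leq1$ whenever $2\Phi\leq\varepsilon\leq1$. If $\rho\neq0$, then $S(n,t)\asymp1\wedge I(n,t)$.
\end{lemma}
\begin{proof}See Section \ref{app:poisson} in the appendix.\end{proof}

\subsection{Upper bounds}

By \eqref{eq:Wbar}, we have $\overline W\leq C(e^{-\rho t}+\sum_ik_ie^{-\rho s_i})$. Theorem \ref{th:general} and Lemma \ref{lem:spine}(1) then give, for all $n$ and $t$,
\begin{equation}\label{eq:up}
\Delta(n,t)\leq CI(n,t)+C\kappa^*\big((1\vee e^{-\rho t})/n\big).
\end{equation}
This is enough when $\rho\neq0$. When $\rho=0$, the weight $L^\theta$ need not be close to $1$, and we show instead that it is close to a constant.

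\begin{lemma}\label{lem:fluct}
Let $\rho=0$, $r\leq t$ and $a,\eta>0$, and write $f_a(k)=1\wedge ak$. Assume that $\ov^\theta_{t-s}\leq a/2$ for $s\leq r$, and that
\[
r\kappa(a)\leq C_0,\qquad\kappa^*(a)\leq C_0\eta,\qquad r\,\Pi(\phi(f_a/\eta))\leq1.
\]
Then there is a number $\beta\geq c$ such that the factors $\chi_i$ of $L^\theta$ satisfy
\[
\sup_{x\in\X}\Q_{x,t}\Big[\Big|\prod_{s_i\leq r}\chi_i-\beta\Big|\Big]\leq C\eta.
\]
Here $c$ and $C$ may depend on $C_0$.
\end{lemma}

\begin{proof}
We may assume $\eta\leq1/2$. All sums and products are restricted to $s_i\leq r$. Let $F_i=\eta\wedge(-\log\chi_i)$ and $Y=\sum_iF_i$. By \eqref{eq:L}, $-\log\chi_i\leq ak_i$ when $ak_i<1$. Hence
\[
F_i\leq\eta\wedge f_a(k_i),\qquad|\chi_i-e^{-F_i}|\leq2(f_a(k_i)-\eta)_+.
\]
Lemma \ref{lem:spine}(1) and \eqref{eq:transient} give
\[
\Q_{x,t}\Big[\Big|\prod_i\chi_i-e^{-Y}\Big|\Big]\leq C\eta,\qquad\Q_{x,t}\Big[\sum_iF_i^2\Big]\leq C\eta^2,\qquad\Q_{x,t}[Y]\leq C.
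\]

Let $Y_j$ be the contribution to $Y$ of the interval $(j,j+1]$. For $s_i$ in this interval, let $n_i$ be the number of later divisions in it. The $n_i$ are distinct, so the Cauchy--Schwarz inequality gives $Y_j^2\leq2\sum_{s_i\in(j,j+1]}F_i^2(1+n_i)^2$. By Lemma \ref{lem:spine}(1--2), the mean of $(1+n_i)^2$ given the spine up to $s_i$ is bounded. Therefore $\sum_j\Q_{x,t}[Y_j^2]\leq C\eta^2$.

We recall the following covariance inequality \cite{Ib}. If conditioning on an event of one $\sigma$-field changes the probabilities of the events of another by at most $\varphi$, then $|\mathrm{Cov}(Z,Z')|\leq2(\varphi\,\E[Z^2]\E[Z'^2])^{1/2}$ for $Z,Z'$ measurable with respect to these two $\sigma$-fields. By Lemma \ref{lem:spine}(3), it applies to $Y_j$ and $Y_l$ with $\varphi=Ce^{-c|j-l|}$. Thus $Y$ has variance at most $C\eta^2$ under $\Q_{x,t}$.

Finally, the mean of $Y_j$ given $X_j$ is at most $C\kappa^*(a)$. By Lemma \ref{lem:spine}(3) again,
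\[
|\Q_{x,t}[Y]-\Q_{y,t}[Y]|\leq C\sum_{j\geq0}e^{-cj}\kappa^*(a)\leq C\eta.
\]
We take $\beta=\exp(-\Q_{y,t}[Y])$ for an arbitrary fixed $y$.
\end{proof}

\begin{prop}\label{prop:up}
Assume that $\rho=0$ and that \eqref{eq:reg} holds. Let $\delta=0$ if Assumption \ref{C} holds, and $\delta=\kappa^*(1/b)^{1/2}$ otherwise. Then $\Delta(n,t)\leq C(\Phi+\delta)$ for all $n\geq1$ and $t\geq1$.
\end{prop}

\begin{proof}
Let $\varepsilon=2\Phi+\delta$, which we may assume to be smaller than any given constant. Set $z=\varepsilon b$ and $d=t\ell(b)$. Then $c\leq d\leq c_0b$, and $d=c_0b$ unless $b=n$. By Proposition \ref{prop:mixture},
\begin{equation}\label{eq:convex}
\Delta\leq\E\big[\|\Q^\Theta-\Q\|_{TV}\big].
\end{equation}

\emph{Step 1: one time interval.} Let $j\geq0$ satisfy $2^j\leq Ct$, and let
\[
r=2^{-j}t,\qquad2^j/b\leq a\leq C2^j/d,\qquad\eta=2^{-j/2}ab\varepsilon.
\]
We check the three displayed conditions of Lemma \ref{lem:fluct}; they then hold for shorter intervals as well. First, $r\kappa(a)\leq ra\ell(b)\leq C$. Next, $f_a\leq abg$, so Lemma \ref{lem:poisson} gives
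\[
r\,\Pi(\phi(f_a/\eta))\leq r2^j\,\Pi(\phi(g/\varepsilon))\leq1.
\]
Since $r\geq c$ and $y\leq1+\phi(y)$, this implies $\kappa(a)\leq C\eta$, which is the remaining condition under Assumption \ref{C}. Otherwise, $\kappa^*(a)\leq C\kappa^*(a)^{1/2}\leq C(ab)^{1/2}\delta\leq C\eta$.

Suppose now that $[0,t]$ is divided into intervals to which Lemma \ref{lem:fluct} applies, with parameters $\eta_j$ and $\beta_j$. Successive conditioning gives
\[
\|\Q^\theta-\Q\|_{TV}\leq\Q\Big[\Big|L^\theta\prod_j\beta_j^{-1}-1\Big|\Big]\leq\prod_j(1+C\eta_j)-1.
\]
As the left-hand side is at most $1$, it is at most $C\sum_j\eta_j$.

\emph{Step 2: the range $\theta\leq c_0/d$.} We use Step 1 with a single interval, $j=0$ and $a=C\theta+1/b$. This gives $\|\Q^\theta-\Q\|_{TV}\leq C(1+\theta b)\varepsilon$. Moreover, $t\kappa(c_0/d)\leq c_0$, so by Lemma \ref{lem:v}(1) and \eqref{eq:Theta},
\begin{equation}\label{eq:exptail}
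\nu(v^\theta_t)\geq c\theta,\qquad\PP(\Theta>\theta)\leq e^{-cn\theta}.
\end{equation}
Since $b=n$ or $c_0/d=1/b$, the event $\{\Theta\leq c_0/d\}$ contributes at most $C\varepsilon$ to \eqref{eq:convex}.

Let $C_1\geq2$ be a constant chosen below. If $d\leq C_1z$, then $d<c_0b$, hence $b=n$ and $\PP(\Theta>c_0/d)\leq e^{-cb/d}\leq C\varepsilon$. The proof is complete in this case, and we now assume $d>C_1z$.

\emph{Step 3: the tail of $\Theta$.} By Lemma \ref{lem:poisson}, $t(\ell(b)-\ell(z))=b\lambda((g-\varepsilon)_+)\leq z$. Hence $t\ell(z)\geq d/2$. It follows that $d/z\leq Ct$, and that $\kappa(a)\geq ad/(2t)$ for $a\leq1/z$. Lemma \ref{lem:v}(4) then gives
\begin{equation}\label{eq:q}
q_r\wedge\frac1z\leq\frac{C_2t}{(1+r)d},\qquad r\geq0,
\end{equation}
where $C_2$ does not depend on $C_1$. We choose $C_1=2\vee2C_2$, so that $q_{t/2}\leq2C_2/d$.

Let $c_0/d\leq\theta\leq1\wedge z^{-1}$ and $\tau=\lfloor C_2t/(\theta d)\rfloor$. By \eqref{eq:q}, $q_\tau<\theta$, and thus $v_t^\theta\geq v^1_{t+\tau}$. By Lemma \ref{lem:v}(4),
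\[
\nu(v_t^1-v^\theta_t)\leq C\tau\frac{q_{t/2}}t\leq\frac C{\theta d^2}.
\]
Together with \eqref{eq:exptail} at the point $c_0/d$, this yields
\begin{equation}\label{eq:polytail}
\PP(\Theta>\theta)=\frac{G(1)-G(\theta)}{G(1)}\leq\frac C{\theta d^2}\,\frac{ne^{-cn/d}}{1-e^{-cn/d}}\leq\frac C{\theta(n+d)}\leq\frac C{\theta b}.
\end{equation}
In particular, $\PP(\Theta>1/z)\leq C\varepsilon$.

\emph{Step 4: the range $c_0/d<\theta\leq1/z$.} Let $J\geq0$ be the smallest integer with $2^J\geq\theta d$. Then $2^J\leq Ct$. We divide $[0,t]$ according to whether the remaining time $t-s$ lies in $(2^{-j-1}t,2^{-j}t]$, for some $j<J$, or in $[0,2^{-J}t]$, which we count as interval $J$. We have $\ov_r^\theta\leq C\theta\wedge q_r$, so by \eqref{eq:q}, $\ov^\theta_{t-s}\leq C2^j/d$ on interval $j$. Step 1 gives
\[
\|\Q^\theta-\Q\|_{TV}\leq C\varepsilon\frac bd\sum_{j\leq J}2^{j/2}\leq C\varepsilon\frac bd\sqrt{\theta d}.
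\]
We sum over dyadic ranges of $\theta d$ and use \eqref{eq:polytail}. This range contributes at most $C\varepsilon\sum_{j\geq0}2^{-j/2}$ to \eqref{eq:convex}.
\end{proof}

\subsection{Lower bounds}

We need a fact on independent signs, which is a case of a result of Kontorovich \cite{Ko}. Let $P_\alpha$ be the law of finitely many independent signs $\sigma_j\in\{-1,1\}$ with means $\alpha_j\geq0$. If $|\alpha|_2\leq1$, there is an increasing event $A$ such that
\begin{equation}\label{eq:signs}
P_\alpha(A)-P_0(A)\geq|\alpha|_2/8.
\end{equation}
Indeed, the event $A=\{\prod_j(1+\alpha_j\sigma_j)\geq1\}$ attains the total variation distance. For $\alpha\neq0$, let $u_j=\alpha_j/|\alpha|_2$. The mean of $\exp(\mathrm i\sum_ju_j\sigma_j)$ under $P_\alpha$ is $\prod_j(\cos u_j+\mathrm i\alpha_j\sin u_j)$. Its modulus is at least $1/2$. Its argument $\sum_j\arctan(\alpha_j\tan u_j)$ lies between $\pi|\alpha|_2/4$ and $\tan1<\pi/2$. So $\sin(\sum_ju_j\sigma_j)$ has mean at least $|\alpha|_2/4$ under $P_\alpha$, and mean zero under $P_0$.

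\begin{prop}\label{prop:low}
Let $\theta_*=e^{-\rho t}/b$ and $a_*=(1\vee e^{-\rho t})/b$. There is $t_0$ such that, for all $n\geq1$ and $t\geq t_0$,
\begin{equation}\label{eq:low}
\theta_*\leq C\Delta(n,t),\qquad\Phi\leq C\big(\Delta(n,t)+\mathbf 1_{\rho>0}\,e^{-cn}+\kappa^*(a_*)\big).
\end{equation}
Under Assumption \ref{C}, the term $\kappa^*(a_*)$ can be omitted.
\end{prop}

\begin{proof}
\emph{Step 1: small marks carry little weight.} By the definition of $b$, Lemma \ref{lem:v}(1) applies to $\theta\leq\theta_*$. Hence $G(1)\geq G(\theta_*)\geq cn/b$ and $\varpi\leq C/\theta_*$. We can therefore choose $\theta_0=c\theta_*$ such that
\begin{equation}\label{eq:theta0}
\int_0^{\theta_0}\varpi(\theta)d\theta\leq\frac12,\qquad\uv^\theta_{t-s}\geq\frac{ce^{-\rho s}}b\quad\text{for }\theta\geq\theta_0,\ s\leq t.
\end{equation}

Let $\xi,\xi'$ be two spines which coincide up to $t-T$ and are conditionally independent afterwards. By Lemma \ref{lem:spine}(4) and (T2), with probability at least $c$, the spine $\xi'$ divides after $t-T$ and $\xi$ does not. On this event, \eqref{eq:L} and \eqref{eq:theta0} give $D(\xi)-D(\xi')\geq c\theta_*(D(\xi)-1/2)$. This forces $|D(\xi)-1|+|D(\xi')-1|\geq c\theta_*$, and the first bound in \eqref{eq:low} follows.

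\emph{Step 2: blocks.} Since $\kappa^*(0+)=0$, Lemma \ref{lem:spine}(1) provides $K_0$ such that, from any trait, the spine has at most $K_0$ sisters during a time $T$ with probability at least $3/4$.

A block is a time interval made of a first part of length $T_1$ and a second part of length $T$. Starting from time $0$, we place as many consecutive blocks as possible in $[0,t-r_*]$, and we denote their starting times by $t_j$. We choose $T_1$ and $r_*$ as follows. By \eqref{eq:trivial} and Lemma \ref{lem:v}(2--3), if $r_*$ is large enough in terms of $T_1$, then in each block and for all $\theta$,
\begin{equation}\label{eq:compare}
\sup_{s\in\text{second part}}\ov^\theta_{t-s}\leq C_3\inf_{s\in\text{first part}}\uv^\theta_{t-s}.
\end{equation}
Let $K_1=\lceil4C_3K_0\rceil$. If $\rho\geq0$, then $C_3$ does not depend on $T_1$, and we take $T_1=(K_1+1)T$. If $\rho<0$, we take $T_1=T$. If $\rho\leq0$, we also require $q_{r_*}\leq1/2$. We take $t_0$ large enough for there to be at least one block.

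Let $\theta_1=1$ if $\rho\leq0$, and $\theta_1=\sup\{\theta:\sup_{r\leq t}\ov_r^\theta\leq1/2\}$ if $\rho>0$. For $\theta<\theta_1$, we have $\ov^\theta_{t-s}\leq1/2$ on all blocks. If $\rho>0$ and $\theta>\theta_1$, then $\uv_t^\theta\geq c$ by Lemma \ref{lem:v}(2--3). So, by \eqref{eq:Theta}, $D_1=\int_0^{\theta_1}L^\theta\varpi(\theta)d\theta$ satisfies
\begin{equation}\label{eq:D1}
\Q[|D_1-1|]\leq2\Delta+\PP(\Theta>\theta_1)\leq2\Delta+\mathbf 1_{\rho>0}\,e^{-cn}.
\end{equation}

\emph{Step 3: two pieces of spine in each block.} From the current trait, we run two independent copies of the spine during the first part of the block. During the second part, we use the symmetric maximal coupling of their final traits and complete the two paths independently. By (T1), the final traits agree with conditional probability at least $3/4$. If they differ, we replace the second piece by the first one. The resulting pair is exchangeable, and the next block starts from its common final trait. After the last block, we run a single spine up to time $t$.

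The first pieces form a lineage of law $\Q$. By exchangeability, so does the lineage $\xi$ obtained by choosing one piece in each block with independent fair coins.

We call a piece \emph{light} if it has no division in the first part and at most $K_0$ sisters in the second. If one piece of block $j$ is light, let $H_j$ be the number of sisters in the first part of the other piece. Otherwise, let $H_j=0$. We call block $j$ \emph{good} if $H_j\geq K_1$, and we set
\[
a_j=e^{-\rho t_j}/b,\qquad\alpha_j=(1\wedge a_jH_j)\mathbf 1_{H_j\geq K_1}.
\]
In a good block, let $\sigma_j=1$ if the light piece is chosen, and $\sigma_j=-1$ otherwise. Let $\E'$ denote the expectation over these signs, everything else being fixed.

\emph{Step 4: monotonicity.} Let $\theta<\theta_1$, let block $j$ be good, and denote by $y$ the infimum in \eqref{eq:compare}. By \eqref{eq:L}, the light piece contributes a factor at least $e^{-2K_0C_3y}\geq e^{-H_jy/2}$ to $L^\theta$. The other piece contributes at most $e^{-H_jy}$. Hence, under the weight $L^\theta/\E'[L^\theta]$, the signs are independent with means at least $\tanh(H_jy/4)\geq0$. By \eqref{eq:theta0}, these means are at least $c\alpha_j$ when $\theta\geq\theta_0$.

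Let $A$ be the increasing event given by \eqref{eq:signs} for the vector $c\alpha/(1\vee|\alpha|_2)$. The weight $L^\theta$ never decreases the probability of $A$, and for $\theta\geq\theta_0$ it increases it by at least $\omega=c(1\wedge|\alpha|_2)\leq1$. Integrating over $\theta<\theta_1$ and using \eqref{eq:theta0} and $L^\theta\leq1$, we obtain
\[
\E'[|D_1-1|]\geq\E'\big[D_1(\mathbf 1_A-P_0(A))\big]\geq\omega\Big(\E'[D_1]-\frac12\Big)\geq\omega\Big(\frac12-\E'[|D_1-1|]\Big).
\]
Thus $\E'[|D_1-1|]\geq\omega/4$, and by \eqref{eq:D1},
\begin{equation}\label{eq:alpha}
\E[1\wedge|\alpha|_2]\leq C\big(\Delta+\mathbf 1_{\rho>0}\,e^{-cn}\big).
\end{equation}
Let $\zeta_j=\alpha_j$ if $\rho\geq0$, and $\zeta_j=1\wedge a_jH_j$ if $\rho<0$. In the latter case the $a_j$ grow geometrically, so $|\zeta|_2\leq|\alpha|_2+C\theta_*$. By Step 1, \eqref{eq:alpha} holds for $\zeta$ in all cases.

\emph{Step 5: the size of $\zeta$.} From now on, $(s_i,k_i)$ are the divisions of the first pieces. Let $E_j$ be the event that, in block $j$, the coupling succeeds, the second piece is light and, if $\rho\geq0$, the first piece divides at least $K_1$ times in $(t_j+T,t_j+T_1]$. Condition on the previous blocks and on the first piece up to time $t_j+T$. Then $E_j$ has probability at least $c$, by (T1), (T2), Lemma \ref{lem:spine}(4) and the choice of $K_0$. On $E_j$,
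\begin{equation}\label{eq:zeta}
\zeta_j\geq1\wedge a_j\sum_{t_j<s_i\leq t_j+T}k_i.
\end{equation}

For $0<u\leq1$, let $f_{u,j}(s,k)=(1\wedge(a_jk/u)^2)\mathbf 1_{t_j<s\leq t_j+T}$ and $f_u=\sum_jf_{u,j}$. A bounded time shift changes $g$ by a bounded factor, so $\lambda(f_u)\asymp\Lambda(u)$. By \eqref{eq:zeta},
\[
Y_u:=\sum_j\mathbf 1_{E_j}(1\wedge\Sigma f_{u,j})\leq|\zeta|_2^2/u^2.
\]
Lemma \ref{lem:spine}(1--2) gives $\E[Y_u]\geq c\,\Q[\Sigma f_u]\geq c\Lambda(u)-C\lambda'(f_u)$. The terms of $Y_u$ are at most $1$. Given the blocks up to $j$, the later terms have total mean at most $C(1+\Lambda(u))$, by Lemma \ref{lem:spine}(1). So $\E[Y_u^2]\leq C(1+\Lambda(u))\E[Y_u]$, and \eqref{eq:CS} gives
\[
\E\big[1\wedge|\zeta|_2^2/u^2\big]\geq c(1\wedge\Lambda(u))-C\lambda'(f_u).
\]
We integrate over $u$. By \eqref{eq:layer} and \eqref{eq:transient}, we get $\E[1\wedge|\zeta|_2]\geq c\Phi-C\kappa^*(a_*)$, which proves \eqref{eq:low}.

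Under Assumption \ref{C}, (T3) and \eqref{eq:zeta} also give $\E[1\wedge|\zeta|_2]\geq c\max_j\kappa(a_j)\geq c\kappa^*(a_*)$. This absorbs the last term of \eqref{eq:low}.
\end{proof}

The term $e^{-cn}$ leaves out the supercritical case with few founders, which we treat directly.

\begin{lemma}\label{lem:few}
Let $\rho>0$. If $\Pi(\log k)<\infty$, then $\Delta(n,t)\geq c/n$ for all $n$ and all $t\geq t_0$, for some $t_0$. If $\Pi(\log k)=\infty$, then $\Delta(n,t)\geq c$ for $t\geq t(n)$. Neither $t_0$ nor $t(n)$ depends on $\nu$.
\end{lemma}

\begin{proof}
In the first case, condition the spine to have no division before a time $r$. By Lemma \ref{lem:spine}(1), the conditional mean of $1\wedge\sum_ik_ie^{-\rho s_i}$ is at most $C\int_r^\infty\kappa(e^{-\rho s})ds+C\kappa^*(e^{-\rho r})$, which tends to zero with $r^{-1}$. We fix $r$ large. By \eqref{eq:Wbar} and Lemma \ref{lem:spine}(4), $\Q(\overline W\leq1/2)\geq c$ for $t$ large, and Theorem \ref{th:general} applies.

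In the second case, let $K\geq1$, $f(s,k)=\mathbf 1_{k\geq Ke^{\rho s}}$ and $E=\{\Sigma f\geq1\}$. Then $\lambda(f)\to\infty$ as $t\to\infty$, while $\lambda'(f)\leq C$. By Lemma \ref{lem:spine}(1--2), $\Q(E)\geq c$ for $t$ large, with $c$ independent of $K$. On the other hand, the mean number of divisions in the whole population that occur at a time $s$ and produce at least $Ke^{\rho s}+1$ children is
\[
n\int_0^tds\int_\X\nu R_s(dx)\,\Pi_x\Big(\frac{f(s,k)}{k+1}\Big)\leq Cn(\lambda+\lambda')\Big(\frac{e^{\rho s}f}k\Big)\leq\frac{Cn}K.
\]
The survival probability is at least $\uv^1_t\geq c$, by Lemma \ref{lem:v}(3). So $\mu_{n,t}(E)\leq Cn/K$, and it suffices to take for $K$ a large multiple of $n$.
\end{proof}

\subsection{Proofs of the main results}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Under Assumption \ref{C} and for $t\geq1$, the last term of \eqref{eq:up} is at most $CI(n,t)$. The upper bounds thus follow from \eqref{eq:up}, Proposition \ref{prop:up} and Lemma \ref{lem:poisson}.

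Proposition \ref{prop:low} gives the lower bound for $\rho\leq0$. If $\rho>0$, then $S(n,t)\asymp1\wedge I(n,t)\geq c/n$. So the same proposition gives the lower bound for $n$ larger than some $n_0$. Lemma \ref{lem:few} covers $n\leq n_0$, after increasing $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Let $\rho>0$. Integrating first over $s$, we find
\begin{equation}\label{eq:llogl}
\sup_tI(n,t)\asymp\Pi(\log(1+k/n)).
\end{equation}
If $\Pi(\log k)<\infty$, which is condition (a), the uniform convergence follows from \eqref{eq:up}. Otherwise it fails by Lemma \ref{lem:few}.

Let $\rho<0$. For each $n$, we have $I(n,t)\to\infty$, so $\Phi\geq c$ for $t$ large. Here $a_*=\theta_*$, and \eqref{eq:low} gives $c\leq\Delta+\kappa^*(C\Delta)$. Hence $\sup_t\Delta(n,t)$ is bounded below independently of $n$.

Let $\rho=0$. We have $t\ell(b)\leq c_0b$, and $\Pi(k^2\wedge b^2)=2\int_0^b(\ell(b)-\ell(w))dw$. Therefore
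\begin{equation}\label{eq:slow}
\Lambda(1)=\frac{t\,\Pi(k^2\wedge b^2)}{b^2}\leq2c_0\int_0^1\Big(1-\frac{\ell(ub)}{\ell(b)}\Big)du,
\end{equation}
with equality if $b>n$. Since $\ell$ is monotone, the right-hand side tends to zero as $b\to\infty$ if and only if $\ell$ varies slowly. This is equivalent to the slow variation of the truncated mean $\Pi(k\mathbf 1_{k\leq w})$ \cite[Section 8.8]{BGT}, and hence to condition (b).

If $\ell$ varies slowly, then \eqref{eq:reg} holds. As $\Lambda(u)\leq\Lambda(1)/u^2$, we have $\Phi\leq2\Lambda(1)^{1/2}$. Since $b\geq n\vee ct$, Proposition \ref{prop:up} shows that $\Delta(n,t)\to0$ when $n+t\to\infty$ with $t\geq1$. The times $t\leq1$ are covered by \eqref{eq:up}.

If $\ell$ does not vary slowly, fix $n$. As $t$ increases, $b(n,t)$ takes all large values. By \eqref{eq:slow}, $\limsup_t\Phi\geq\limsup_t\Lambda(1)\geq c$, with $c$ independent of $n$. As $\kappa^*(1/b)\to0$, \eqref{eq:low} gives $\sup_t\Delta(n,t)\geq c$.
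\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
In the first two points, $\kappa(a)\asymp1\wedge a$. For $\rho\neq0$, it remains to compute $I(n,t)$. For $\rho=0$, we have $b\asymp n+t$, and \eqref{eq:reg} holds. Moreover, $\Lambda(u)\asymp t(1\wedge(ub)^{1-\alpha})$, where we put $\alpha=3$ in the first point. Integration gives $\Phi\asymp t^{1/(\alpha-1)}/b$. The last point follows from Theorem \ref{th:sharp}, \eqref{eq:up} and \eqref{eq:llogl}.
\end{proof}

\section{Further comments and examples}\label{sec:ex}

\subsection{Growth-fragmentation models}

The three models of \cite[Section 2.2]{M} have unbounded division rates, so they do not satisfy Assumption \ref{B}. They are covered by Theorem \ref{th:general}. In each of them a cell divides in two, at a rate which is affine in its trait, and the trait is shared between the daughters. Between divisions the trait grows linearly, grows exponentially, or follows a Feller diffusion with generator $\mathsf gxf'(x)+\sigma^2xf''(x)$, where $\mathsf g>0$.

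\begin{prop}
Let $\nu=\delta_x$ with $x>0$. In the linear growth model, and in the exponential growth model in a varying environment, $\sup_t\Delta(n,t)\leq2/n$. In the parasite infection model,
\[
\sup_{t\geq0}\Delta(n,t)\leq\frac2n\Big(1+\frac{\sigma^2}{\mathsf gx}\Big).
\]
In all three models, $\inf_nn\Delta(n,t)>0$ for every $t>0$.
\end{prop}

\begin{proof}
Let $Z_s=\sum_{u\in V_s}X_s^u$. By \cite[Section 2.2]{M}, the mean population size is affine in the initial trait. So the conditional mean of $N_t$ given the population at time $s$ is a martingale of the form $A_0(s)N_s+A_1(s)Z_s$, with deterministic $A_0,A_1\geq0$. Taking means gives $A_0(s)m(x,s)\leq m(x,t)$ and $A_1(s)\E_x[Z_s]\leq m(x,t)$.

Divisions leave $Z$ unchanged and occur at mean rate $\partial_sm(x,s)$. The jumps of the martingale thus contribute to the variance of $N_t$ the amount
\[
\int_0^tA_0(s)^2\partial_sm(x,s)ds\leq m(x,t)^2\int_0^t\frac{\partial_sm(x,s)}{m(x,s)^2}ds\leq m(x,t)^2.
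\]
Only the parasite model has a continuous martingale part. There $\E_x[Z_s]=xe^{\mathsf gs}$, and this part contributes $2\sigma^2\int_0^tA_1(s)^2xe^{\mathsf gs}ds\leq2\sigma^2m(x,t)^2/(\mathsf gx)$. The upper bounds now follow from $\Delta\leq\E_x[W_t^2]/n$.

With positive probability the spine does not divide, and then $\overline W=1/m(x,t)<1$. The last claim thus follows from the lower bound of Theorem \ref{th:general}.
\end{proof}

In the exponential growth model, $Z$ is deterministic, so $N_t-1$ is a Poisson variable. Theorem \ref{th:general} then gives $\Delta(n,t)\leq2/(n\sqrt{m(x,t)})$. When $m(x,t)$ is large, the approximation is therefore accurate even with one founder, in agreement with the simulations of \cite[Section 4.2]{M}.

\subsection{A critical law for which the upper bound fails}\label{sec:counter}

One would like \eqref{eq:intro} to hold for every offspring law. This is false at criticality.

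\begin{prop}
There exist a critical process with one type and times $t_j\to\infty$ such that $S(1,t_j)\to0$ and $\Delta(1,t_j)\to1$.
\end{prop}

\begin{proof}
Let $(\pi_j)_{j\geq1}$ be the probability distribution proportional to $(j!)^{-2}$. Set $t_j=j/\pi_j$ and $M_j=\lceil j^2e^{t_j}\rceil$. We take $B=1$ and $p_{M_j+1}=\pi_j/(M_j+1)$, and we put the remaining mass at $0$. The process is critical and satisfies Assumptions \ref{B} and \ref{C}, with $\Pi=\sum_j\pi_j\delta_{M_j}$. With one type, the divisions of the spine form a Poisson process of intensity $\lambda$.

At time $t_j$, the number $n_j$ of points with $k=M_j$ is a Poisson variable of mean $j$. With probability tending to one, no point has $k>M_j$. On this event, the ratio in \eqref{eq:intro} is at most $n_j^{-1/2}$. Hence $S(1,t_j)\to0$.

In the population, the mean number of divisions into $M_j+1$ children before $t_j$ is at most $j/M_j$. The survival probability is at least $e^{-t_j}$. So the sampled lineage contains such a division with probability at most $1/j$, whereas the spine does with probability $1-e^{-j}$.
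\end{proof}

This law violates condition (b), in accordance with Theorem \ref{th:criterion}, which does not assume \eqref{eq:reg}. For critical laws that violate \eqref{eq:reg}, we have not determined the order of $\Delta(n,t)$ at every pair $(n,t)$.

\appendix

\section{Proof of Lemma \ref{lem:spine}}\label{app:spine}

We count each division as many times as it has descendants at time $t$. Let $P_j^{(k)}$ be the $j$th marginal of $P^{(k)}$. The compensation formula gives
\begin{multline*}
m(\nu,t)\Q[\Sigma f]=\int_0^tds\int_\X\nu R_s(dx)B(x)\sum_{k\geq1}p_{k+1}(x)f(s,k)\\
\times\sum_{j=1}^{k+1}\int_\X m(y,t-s)P_j^{(k+1)}(x,dy).
\end{multline*}
As $m(y,r)\asymp e^{\rho r}$, we get $\Q[\Sigma f]\asymp\int_0^tds\int e^{-\rho s}\nu R_s(dx)\Pi_x(f(s,\cdot))$. This proves (1).

By (1) and \eqref{eq:transient}, given the spine up to $s_i$, the mean of $\sum_{l>i}f(s_l,k_l)$ is at most $C(1+\lambda(f))$. Expanding the square gives the first bound in (2), and \eqref{eq:CS} gives the second.

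Under $\Q_{x,t}$, the law of $X_s$ is proportional to $m(y,t-s)R_s(x,dy)$. It is therefore within $Ce^{-cs}$ of the law proportional to $m(y,t-s)\gamma(dy)$, which proves (3). Finally, the probability in (4) is at least $e^{-\|B\|s}\inf_ym(y,t-s)/m(\nu,t)$.\qed

\section{Proof of Lemma \ref{lem:v}}\label{app:v}

Select each $u\in V_t$ independently with probability $f(X_t^u)$, and let $\mathcal N$ be the number of selected individuals. Then $(R_tf-U_tf)(x)=\E_x[(\mathcal N-1)_+]$, which is non-decreasing in $f$. Moreover, $\PP_\nu(\mathcal N=1)=m(\nu,t)\Q[f(X_t)L^f]$. By \eqref{eq:L},
\begin{equation}\label{eq:loss}
0\leq\nu(R_tf-U_tf)\leq m(\nu,t)\|f\|\,\Q_{\nu,t}\Big[\sum_i1\wedge\big(Ck_ie^{\rho(t-s_i)}\|f\|\big)\Big].
\end{equation}

\emph{Point (1).} The hypothesis implies $1\wedge\theta(1\vee e^{\rho t})\leq Cc_0$. We apply \eqref{eq:loss} at time $r\leq t$, with $f=\theta$ and $\nu=\delta_x$. By Lemma \ref{lem:spine}(1), the expectation there is at most $Cc_0+C\kappa^*(Cc_0)$. This is less than $1/2$ for $c_0$ small, and then $v_r^\theta\geq\theta m(\cdot,r)/2$.

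\emph{Extinction.} If $\rho<0$, then $q_r\leq Ce^{\rho r}\to0$. Let $\rho=0$. By differentiation in $\theta$, and then by \eqref{eq:L} and \eqref{eq:trivial},
\[
\nu(R_T\theta-U_T\theta)=m(\nu,T)\int_0^\theta\Q_{\nu,T}[1-L^y]dy\geq c\int_0^\theta\Q_{\nu,T}\Big[1\wedge y\sum_ik_i\Big]dy.
\]
We use (T2) for $\nu=\delta_x$, and Lemma \ref{lem:spine}(1--2) for $\nu=\gamma$. This gives
\begin{equation}\label{eq:losslow}
R_T\theta-U_T\theta\geq c\theta^2,\qquad\gamma(R_T\theta-U_T\theta)\geq c\theta\kappa(\theta).
\end{equation}
Since $R_T-U_T$ is monotone, the first bound yields $U_T(1\wedge ah)\leq1\wedge(a-ca^2)h$ for $a\leq1/\inf h$. Iterating from $a=1/\inf h$, we find $q_r\to0$.

\emph{Point (3).} We drop $\theta$ from the notation. Let $T'\geq1$. By \eqref{eq:loss} and Assumption \ref{B}(1), there is $a(T')\in(0,1]$ such that
\begin{equation}\label{eq:linear}
R_sf-U_sf\leq\frac{m(\cdot,s)\|f\|}{2T'}\qquad\text{for }s\leq T',\ \|f\|\leq a(T').
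\end{equation}
Applying this to constants, we obtain, with $c$ independent of $T'$,
\begin{equation}\label{eq:growth}
\uv_{r+s}\geq ce^{\rho s}\big(\uv_r\wedge a(T')\big),\qquad s\leq T'.
\end{equation}
For $\rho=0$, this proves (3) because $q_r\to0$. For $\rho>0$, we choose $T'$ with $ce^{\rho T'}\geq1$. Then $\uv_{r+jT'}\geq\uv_r\wedge a(T')\geq a(T')\uv_r$ for all $j\geq0$, and \eqref{eq:trivial} covers the intermediate times.

\emph{Point (2).} Let $o_r=\ov_r/\uv_r$. Then $o_0=1$, and $o_{r+s}\leq Ce^{Cs}o_r$ by \eqref{eq:trivial}. If $\ov_r\leq a(T')$, Assumption \ref{B}(2) and \eqref{eq:linear} give
\[
\big\|e^{-\rho T'}v_{r+T'}-\gamma(v_r)h\big\|\leq C\ov_r/T'.
\]
Hence $\ov_{r+T'}\leq C\uv_{r+T'}+Ce^{\rho T'}\ov_r/T'$. By \eqref{eq:growth}, $o_{r+T'}\leq C+Co_r/T'$, with $C$ independent of $T'$. We fix $T'\geq2C$.

If $\rho\leq0$, this recursion applies after a time which does not depend on $\theta$, so $o_r$ is bounded. If $\rho>0$, it bounds $o_r$ up to the first multiple $r'$ of $T'$ at which $\ov_{r'}>a(T')$. Then $\uv_{r'}\geq c$, and by point (3), $\uv_r\geq c$ for all $r\geq r'$. So $o_r$ is again bounded.

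\emph{Point (4).} It remains to treat $\rho=0$ under \eqref{eq:reg}. Let $w_j=1/\gamma(v^1_{jT})$. By the invariance of $\gamma$, point (2) and \eqref{eq:losslow}, we have $w_{j+1}\geq w_j+c\ell(w_j)$. As $\ell(w)\leq Cw$ and $\ell(w)/w$ is non-increasing, it follows that $\int_{w_j}^{w_{j+1}}du/\ell(u)\geq c$. Thus, by \eqref{eq:reg},
\[
cj\leq\int_1^{w_j}\frac{du}{\ell(u)}\leq\frac C{\kappa(1/w_j)}.
\]
Since $q_{jT}\leq C/w_j$ and $q$ is non-increasing, we obtain $(1+r)\kappa(q_r)\leq C$.

Finally, let $e_r=v_r^1-v^1_{r+1}\geq0$. By \eqref{eq:loss} with $\nu=\gamma$, we have $\gamma(e_r)=\gamma(R_1v_r^1-U_1v_r^1)\leq Cq_r\kappa(q_r)$. Therefore
\[
e_r\leq R_{r/2}e_{r/2}\leq C\gamma(e_{r/2})+Ce^{-cr}q_{r/2}\leq\frac{Cq_{r/2}}{1+r}.
\]
This completes the proof.\qed

\section{Proof of Lemma \ref{lem:poisson}}\label{app:poisson}

For the Poisson points, let $\mathbf y=(k_ie^{-\rho s_i})_i$ and $\mathbf g=(g(s_i,k_i))_i$. Set $\Psi=\E[1\wedge|\mathbf g|_2]=\E[1\wedge|\mathbf y|_2/b]$. The exponential formula gives
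\[
\E\big[1-e^{-|\mathbf g|_2^2/u^2}\big]=1-\exp\big(-\lambda(1-e^{-g^2/u^2})\big)\asymp1\wedge\Lambda(u).
\]
By \eqref{eq:layer}, $\Psi\asymp\Phi$.

If $b=n$, then $S(n,t)\leq\Psi$. Otherwise, $|\mathbf g|_1$ has mean $c_0$ and variance $\Lambda(1)$. As $|\mathbf y|_1\geq b|\mathbf g|_1$, Chebyshev's inequality gives
\[
S(n,t)\leq2\Psi/c_0+\PP(|\mathbf g|_1<c_0/2)\leq C\Psi+C\Lambda(1)\leq C\Phi.
\]

Conversely, with $y^*=b\vee\max_i\mathbf y_i$, we have $n+|\mathbf y|_1\leq y^*(1+|\mathbf g|_1)$ and $|\mathbf y|_2\geq y^*(1\wedge|\mathbf g|_2)$. By the Cauchy--Schwarz inequality and Mecke's formula,
\[
\Psi^2\leq S(n,t)\,\E\big[(1\wedge|\mathbf g|_2)(1+|\mathbf g|_1)\big]\leq S(n,t)\big(\Psi+\lambda(g)\Psi+\lambda(g^2)\big)\leq CS(n,t)\Psi.
\]
Hence $S(n,t)\asymp\Phi$.

Let $2\Phi\leq\varepsilon\leq1$. From $\Phi\geq\varepsilon(1\wedge\Lambda(\varepsilon))$, we get $\Lambda(\varepsilon)\leq1/2$. Then $\lambda((g-\varepsilon)_+)\leq\int_\varepsilon^1\Lambda(u)du\leq\Phi\leq\varepsilon/2$. These two bounds give $\lambda(\phi(g/\varepsilon))\leq1$.

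Finally, $S(n,t)\leq\E[1\wedge|\mathbf y|_1/n]\leq1\wedge I(n,t)$. For the converse when $\rho\neq0$, we may assume that $\varepsilon=2\Phi$ is small. For each $k$, we have $\int_0^tg\mathbf 1_{g<\varepsilon}ds\leq\varepsilon/|\rho|$. Moreover, $\lambda(g\mathbf 1_{g\geq\varepsilon})\leq\varepsilon\lambda(\phi(g/\varepsilon))\leq\varepsilon$. Thus $\lambda(g)\leq C\varepsilon<c_0$. This forces $b=n$, and therefore $I(n,t)=\lambda(g)\leq C\Phi$.\qed

\end{document}
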